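\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\title[Split torsion pairs and almost hereditary rings]
{Split torsion pairs and almost hereditary rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\clH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ModR}{\mathrm{Mod}\textrm{-}R}
\newcommand{\modR}{\mathrm{mod}\textrm{-}R}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
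\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the characterization of almost hereditary right
noetherian rings due to \v S\v tov\'\i\v cek, Kerner and Trlifaj, including
the part valid for right coherent rings. It needs neither derived
equivalences nor paths of indecomposable modules. It also shows that the
tilting object in the statement can be replaced by any object without
self--extensions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Tilted algebras were introduced by Happel and Ringel \cite{HR} as the
endomorphism algebras of tilting modules over hereditary algebras. Happel,
Reiten and Smal\o{} \cite{HRS} passed from hereditary algebras to hereditary
abelian categories, and found that the artin algebras so obtained can be
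recognized from the homological dimensions of their indecomposable modules.
Colpi and Fuller \cite{CF} developed a related theory for categories of all
modules. Answering a question of Colpi, Fuller and Gregorio,
\v S\v tov\'\i\v cek, Kerner and Trlifaj \cite{SKT} then proved the following
result. The purpose of this note is to give it a simpler proof.

\begin{mainthm}
Consider the following conditions on a ring $R$.
\begin{enumerate}
\item[(i)] $R \cong \End_\A(T)$, where $\A$ is a small hereditary abelian
category and $T \in \A$ is a tilting object.
\item[(ii)] The category $\modR$ has a split torsion pair $(\X,\Y)$ with
$R \in \Y$ and $\pd Y \leq 1$ for all $Y \in \Y$.
\item[(iii)] $R$ is almost hereditary: its right global dimension is at most
$2$, and every indecomposable $M \in \modR$ satisfies $\pd M \leq 1$ or
$\id M \leq 1$.
\end{enumerate}
If $R$ is right coherent, then \emph{(i)} and \emph{(ii)} are equivalent. If
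$R$ is right noetherian, then all three conditions are equivalent.
\end{mainthm}

An object $T \in \A$ is \emph{rigid} if $\Ext^1_\A(T,T) = 0$. As in
\cite[\S 1]{SKT}, a rigid object $T$ is \emph{tilting} if $\pd_\A T \leq 1$
and, for every non--zero $A \in \A$, the $\End_\A(T)$--modules $\Hom_\A(T,A)$
and $\Ext^1_\A(T,A)$ are finitely generated and not both zero.

\medskip

The proof in \cite{SKT}, the only one of the full statement known to us, has
two main parts. For (i)~$\Leftrightarrow$~(ii), one shows that a tilting or
cotilting torsion pair induces a derived equivalence, that the tilt can be
reversed, and that a tilting object becomes a projective generator of the
tilted category \cite[3.12 and 4.3]{SKT}. Other approaches to this derived
equivalence are found in \cite{Ch,CHZ,No}. For (iii)~$\Rightarrow$~(ii), one
uses two iterative constructions. The first shortens paths of non--zero maps
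between indecomposables, and the second rules out maps to $R$ from
indecomposables of projective dimension $2$ \cite[6.3 and 6.4]{SKT}. For artin
algebras, paths are treated in \cite[\S II.1]{HRS} and, by means of
counterexamples of minimal length, in \cite[\S 3.1]{ACLP}.

Both parts can be avoided. To prove (i)~$\Rightarrow$~(ii), we present a
module $M$ by a morphism $f: T^m \to T^n$ and read off from one diagram that
$M \to \Hom_\A(T,\Coker f)$ is a split epimorphism. This gives the torsion
decomposition of $M$, and uses only that $T$ is rigid. To prove
(iii)~$\Rightarrow$~(ii), let $\C$ be the class of indecomposables of
projective dimension $2$. We show in a few lines that
\[
\Hom_R(\C,Y) = 0 \quad\Longleftrightarrow\quad
\pd Y \leq 1 \ \textrm{ and } \ \Ext^1_R(Y,\C) = 0 .
\]
The left--hand side defines a torsion--free class. The right--hand side shows
both that it contains $R$ and that the torsion pair splits.

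Several ingredients are borrowed. The diagram just mentioned comes from the
proof of the Happel--Ringel lemma \cite[Lemma 4.1]{HR}. The category used for
(ii)~$\Rightarrow$~(i) is the tilt of \cite{HRS}, as it is in \cite{SKT}; we
check that it is hereditary by the criterion in \cite[Lemma 2.1]{CR}, which is
attributed there to Keller. The implication (ii)~$\Rightarrow$~(iii) is due to
Colpi, Fuller and Gregorio, and so is, in a different description, the torsion
pair used for its converse \cite[6.1 and 6.2]{SKT}. The elementary arguments
with direct summands in Lemma~\ref{lem:key} also occur inside the reductions
in \cite[\S 6]{SKT} and \cite[\S\S 1.2 and 3.1]{ACLP}. Our point is that, once
they are stated as the equivalence above, no reduction is needed.

\medskip

Section~\ref{sec:prelim} fixes the terminology and recalls the one result we
need beyond classical homological algebra, the theorem on hearts of
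t--structures. Sections~\ref{sec:tilt} and~\ref{sec:rigid} deal with coherent
rings, and Section~\ref{sec:almost} with noetherian ones.
Section~\ref{sec:expl} records two ways of producing almost hereditary rings
which follow from the proof.

\section{Preliminaries}
\label{sec:prelim}

Modules are right modules. We write $\ModR$ for the category of all
$R$--modules and $\modR$ for that of the finitely presented ones. Throughout,
$R$ is right coherent. Thus $\modR$ is abelian, and its $\Ext$--groups agree
with those of $\ModR$. We do not distinguish between small and skeletally
small categories, since one can always pass to a skeleton.

In an abelian category $\A$ we use Yoneda's $\Ext$, and $\A$ is
\emph{hereditary} if $\Ext^2_\A$ vanishes. This holds precisely when all the
functors $\Ext^1_\A(A,-)$ preserve epimorphisms. Indeed, a short exact
sequence $0 \to B \to B' \to B'' \to 0$ gives an exact sequence
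\[
\Ext^1_\A(A,B') \longrightarrow \Ext^1_\A(A,B'')
\overset{\delta}\longrightarrow \Ext^2_\A(A,B),
\]
and each element of $\Ext^2_\A(A,B)$, being a splice of two short exact
sequences, lies in the image of some such $\delta$.

A \emph{torsion pair} $(\X,\Y)$ in $\modR$ consists of two classes, closed
under isomorphisms, such that $\Hom_R(\X,\Y) = 0$ and every $M \in \modR$ has
a submodule $X \in \X$ with $M/X \in \Y$. This \emph{torsion part} $X$ is
unique, as it contains every submodule of $M$ belonging to $\X$. Moreover,
$\Y = \{ Y \in \modR \mid \Hom_R(\X,Y) = 0 \}$, so $\Y$ is closed under
subobjects and finite direct sums. The pair is \emph{split} if the torsion
part is always a direct summand, or equivalently, if $\Ext^1_R(\Y,\X) = 0$.

Let $\D = D^b(\modR)$ be the bounded derived category. For modules $M,N$ we
have $\Hom_\D(M,N[i]) = \Ext^i_R(M,N)$. The following holds for every torsion
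pair.

\begin{prop}[{\cite[1.3.6]{BBD}, \cite[I.2.1]{HRS}}] \label{prop:heart}
Let $(\X,\Y)$ be a torsion pair in $\modR$. Then the full subcategory
\[
\clH = \{ A \in \D \mid H^{-1}(A) \in \Y,\ H^0(A) \in \X,\
H^i(A) = 0 \textrm{ for } i \neq -1,0 \}
\]
is abelian, its short exact sequences extend to triangles in $\D$, and
$\Ext^1_\clH(A,B) \cong \Hom_\D(A,B[1])$ naturally in $A,B \in \clH$.
\end{prop}

\begin{proof}
The heart of any t--structure has these three properties by
\cite[Th\'eor\`eme 1.3.6]{BBD}; see also \cite[\S 2.1]{CR}. We recall the
t--structure whose heart is $\clH$. Define $\D^{\leq 0}$ by the conditions
$H^0 \in \X$ and $H^i = 0$ for $i>0$, and $\D^{\geq 1}$ by $H^0 \in \Y$ and
$H^i = 0$ for $i<0$. These classes are closed under $[1]$ and $[-1]$,
respectively. For $U \in \D^{\leq 0}$ and $V \in \D^{\geq 1}$ we have
$\Hom_\D(U,V) \cong \Hom_R(H^0(U),H^0(V)) = 0$. Given a complex $Z$, let
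$W \subseteq \Ker d^0$ be the preimage of the torsion part of $H^0(Z)$. The
subcomplex $\dots \to Z^{-1} \to W \to 0$ lies in $\D^{\leq 0}$, and the
quotient lies in $\D^{\geq 1}$.
\end{proof}

\section{Tilting with respect to a split torsion pair}
\label{sec:tilt}

Here we prove (ii)~$\Rightarrow$~(i). We begin with a dimension shift which
will be used again in Section~\ref{sec:almost}.

\begin{lem} \label{lem:shift}
Let $(\X,\Y)$ be as in \emph{(ii)}. Then $\pd M \leq 2$ and
$\Ext^2_R(M,\X) = 0$ for all $M \in \modR$.
\end{lem}

\begin{proof}
Take an exact sequence $0 \to K \to R^n \to M \to 0$ in $\modR$. As
$R \in \Y$, also $K \in \Y$. Hence $\pd K \leq 1$, and
$\Ext^2_R(M,X) \cong \Ext^1_R(K,X) = 0$ for $X \in \X$.
\end{proof}

\begin{thm} \label{thm:tilt}
Let $R$ be right coherent, $(\X,\Y)$ be as in \emph{(ii)}, and $\clH$ be as in
Proposition~\ref{prop:heart}. Then $\clH$ is a small hereditary abelian
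category, and $T = R[1]$ is a tilting object of $\clH$ with
$\End_\clH(T) \cong R$.
\end{thm}

\begin{proof}
The category $\clH$ is small because $\D$ is. We claim that
$\Hom_\D(A,B[2]) = 0$ for $A,B \in \clH$. Truncation gives triangles
$Y[1] \to A \to X \to Y[2]$ and $Y'[1] \to B \to X' \to Y'[2]$ with
$X,X' \in \X$ and $Y,Y' \in \Y$. So it suffices to see that the groups
\[
\Ext^1_R(Y,X'), \qquad \Ext^2_R(Y,Y'), \qquad
\Ext^2_R(X,X'), \qquad \Ext^3_R(X,Y')
\]
vanish. The first two do by (ii), and the last two by Lemma~\ref{lem:shift}.

If now $0 \to B \to B' \to B'' \to 0$ is exact in $\clH$, the associated
triangle yields an exact sequence
$\Ext^1_\clH(A,B') \to \Ext^1_\clH(A,B'') \to \Hom_\D(A,B[2]) = 0$. Thus
$\clH$ is hereditary.

Since $R \in \Y$, we have $T \in \clH$. Clearly $\End_\clH(T) \cong R$, and
$\pd_\clH T \leq 1$ by the above. For $A \in \clH$ there are isomorphisms of
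$R$--modules
\[
\Hom_\clH(T,A) \cong H^{-1}(A), \qquad
\Ext^1_\clH(T,A) \cong \Hom_\D(R,A) \cong H^0(A).
\]
These modules are finitely generated, they both vanish only if $A = 0$, and
the second vanishes for $A = T$. So $T$ is tilting.
\end{proof}

\section{Rigid objects in hereditary categories}
\label{sec:rigid}

The converse holds under a weaker hypothesis than (i), and its proof does not
involve derived categories.

\begin{thm} \label{thm:rigid}
Let $T$ be a rigid object of a small hereditary abelian category $\A$. If
$R = \End_\A(T)$ is right coherent, then $R$ satisfies \emph{(ii)}.
\end{thm}

\begin{proof}
Put $F = \Hom_\A(T,-): \A \to \ModR$. Since $FT = R$, the functor $F$ induces
bijections
\begin{equation} \label{eq:yoneda}
\Hom_\A(T^n,A) \overset{\sim}\longrightarrow \Hom_R(FT^n,FA)
\qquad (A \in \A,\ n \geq 0).
\end{equation}
Define
\begin{align*}
\Y &= \{ Y \in \modR \mid \pd Y \leq 1 \textrm{ and } Y \cong FA
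\textrm{ for some } A \in \A \}, \\
\X &= \{ X \in \modR \mid \Hom_R(X,\Y) = 0 \}.
\end{align*}
Then $R \in \Y$, and all we have to show is that each $M \in \modR$ is the
direct sum of a module from $\X$ and a module from $\Y$.

By \eqref{eq:yoneda}, there is a morphism $f: T^m \to T^n$ with an exact
sequence
\[
FT^m \overset{Ff}\longrightarrow FT^n \overset{\pi}\longrightarrow M
\longrightarrow 0 .
\]
Let $I = \Img f$ and $C = \Coker f$. As $\A$ is hereditary, the map
$\Ext^1_\A(C,T^m) \to \Ext^1_\A(C,I)$ is onto. So there is a commutative
diagram with exact rows, in which $gu = f$:
\[
\begin{CD}
0 @>>> T^m @>{u}>> E   @>{v}>> C @>>> 0 \\
@.     @VVV        @VV{g}V     @|       \\
0 @>>> I   @>>>    T^n @>{p}>> C @>>> 0
\end{CD}
\]

\emph{Step 1: $FC \in \Y$.} The left square is a pushout and $u$ is a
monomorphism, so we have an exact sequence
$0 \to T^m \to E \oplus I \to T^n \to 0$. It splits because $T$ is rigid.
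Hence $FE$ is a direct summand of $R^{m+n}$. By rigidity again, the top row
stays exact under $F$. Thus $0 \to FT^m \to FE \to FC \to 0$ is a resolution
of $FC$ by finitely generated projective modules.

\emph{Step 2: $FC$ is a direct summand of $M$.} Since $pf = 0$, there is
$r: M \to FC$ with $r\pi = Fp$. Since $\pi \circ Fg \circ Fu = \pi \circ Ff = 0$
and $Fv$ is the cokernel of $Fu$, there is $s: FC \to M$ with
$s \circ Fv = \pi \circ Fg$. Then $rs \circ Fv = Fp \circ Fg = Fv$, so
$rs = 1$. Therefore $M \cong \Ker r \oplus FC$.

\emph{Step 3: $\Ker r \in \X$.} Any map $\Ker r \to FA$ with $A \in \A$
extends, by Step 2, to a map $h: M \to FA$. By \eqref{eq:yoneda} we have
$h\pi = Fa$ for some $a: T^n \to A$, and $af = 0$ because
$F(af) = h\pi \circ Ff = 0$. So $a = bp$ for some $b: C \to A$. Then
$h\pi = Fb \circ r\pi$, whence $h = Fb \circ r$ vanishes on $\Ker r$.
\end{proof}

Tilting objects are rigid, so Theorems~\ref{thm:tilt} and~\ref{thm:rigid}
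settle the coherent case.

\begin{cor} \label{cor:coherent}
For a right coherent ring $R$, each of the conditions \emph{(i)} and
\emph{(ii)} is equivalent to
\begin{enumerate}
\item[(i$'$)] $R \cong \End_\A(T)$, where $\A$ is a small hereditary abelian
category and $T \in \A$ is rigid.
\end{enumerate}
\end{cor}

\section{Almost hereditary rings}
\label{sec:almost}

In this section $R$ is right noetherian. In particular, every module in
$\modR$ is a finite direct sum of indecomposables. First we recall why (ii)
implies (iii).

\begin{lem}[Colpi, Fuller, Gregorio] \label{lem:easy}
If $R$ satisfies \emph{(ii)}, then $R$ is almost hereditary.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:shift}, $\pd R/J \leq 2$ and $\Ext^2_R(R/J,\X) = 0$ for all
right ideals $J$. The right global dimension equals $\sup_J \pd R/J$ by
\cite[Theorem 1]{Au}, so it is at most $2$. Baer's criterion, applied to a
first cosyzygy of $X \in \X$, gives $\id X \leq 1$. Finally, the torsion pair
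is split, so each indecomposable lies in $\X$ or in $\Y$.
\end{proof}

For the converse, assume that $R$ is almost hereditary, and let $\C$ be the
class of all indecomposable $C \in \modR$ with $\pd C = 2$. Three facts are
immediate. Every $C \in \C$ has $\id C \leq 1$. A module in $\modR$ has
projective dimension $2$ if and only if it has a direct summand in $\C$. And
since $\Ext^3_R = 0$, the modules of projective dimension $\leq 1$ are closed
under submodules as well as extensions.

\begin{lem} \label{lem:key}
The following are equivalent for $Y \in \modR$:
\begin{enumerate}
\item[(a)] $\Hom_R(\C,Y) = 0$;
\item[(b)] $\pd Y \leq 1$ and $\Ext^1_R(Y,\C) = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a)~$\Rightarrow$~(b). The module $Y$ has no direct summand in $\C$, so
$\pd Y \leq 1$. Let $0 \to C \to E \to Y \to 0$ be exact with $C \in \C$. As
$E$ contains $C$, we have $\pd E = 2$, so $E$ has a direct summand
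$C' \in \C$. By (a), $C'$ maps to zero in $Y$, that is, $C' \subseteq C$. The
projection $E \to C'$ restricts to $C$ and makes $C'$ a direct summand of the
indecomposable module $C$. Hence $C = C'$, and the sequence splits.

(b)~$\Rightarrow$~(a). Let $f: C \to Y$ with $C \in \C$, and put $K = \Ker f$
and $N = \Img f$. Since $\pd N \leq 1$ and $\pd C = 2$, we have $\pd K = 2$,
so $K$ has a direct summand $C' \in \C$. In the exact sequence
\[
\Ext^1_R(Y,C') \longrightarrow \Ext^1_R(N,C') \longrightarrow
\Ext^2_R(Y/N,C')
\]
the first term vanishes by (b), and the last one because $\id C' \leq 1$.
Thus $\Ext^1_R(C/K,C') = 0$, so the projection $K \to C'$ extends to $C$. Again
$C'$ is a direct summand of $C$. Hence $C = C' \subseteq K$, and $f = 0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Corollary~\ref{cor:coherent} and Lemma~\ref{lem:easy}, we are left with
(iii)~$\Rightarrow$~(ii). Let $\Y$ be the class of modules described in
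Lemma~\ref{lem:key}. By (b), it contains $R$, and $\pd Y \leq 1$ for all
$Y \in \Y$. Put
\[
\X = \{ X \in \modR \mid \Hom_R(X,\Y) = 0 = \Ext^1_R(\Y,X) \}.
\]
By (a) and (b), $\C \subseteq \X$. The class $\X$ is closed under extensions.
It is also closed under factor modules, because $\Ext^1_R(Y,-)$ is right exact
when $\pd Y \leq 1$.

Given $M \in \modR$, choose a submodule $X$ maximal among those belonging to
$\X$; this is possible as $M$ is noetherian. Let $X'/X$ be the image of a map
$C \to M/X$ with $C \in \C$. By the closure properties, $X'/X \in \X$ and then
$X' \in \X$, so $X' = X$. Thus $M/X$ satisfies (a), that is, $M/X \in \Y$.
This shows that $(\X,\Y)$ is a torsion pair, and it is split by the definition
of $\X$.
\end{proof}

\begin{rem}
The shortening of paths in \cite[Lemma 6.3]{SKT} is now a consequence. Let
$M_0 \to M_1 \to \dots \to M_t$ be non--zero maps between indecomposables in
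$\modR$, with $M_0 \in \C$. Each $M_i$ lies in $\X$ or in $\Y$, so by induction
all of them lie in $\X$. In particular $M_t \notin \Y$, which means that
$\Hom_R(\C,M_t) \neq 0$. It follows that $(\X,\Y)$ is the torsion pair of
\cite[Lemma 6.2]{SKT}.
\end{rem}

\section{Examples}
\label{sec:expl}

Rigidity passes to direct summands and to the opposite category. So condition
(i$'$) yields new almost hereditary rings from given ones. For artin algebras,
part (1) below is in \cite[\S II.1]{HRS}, and part (2) follows from the
standard duality.

\begin{cor} \label{cor:new}
Let $R$ be a right noetherian almost hereditary ring.
\begin{enumerate}
\item For each idempotent $e \in R$, the ring $eRe$ is right noetherian and
almost hereditary.
\item If $R$ is also left noetherian, then $R^{\mathrm{op}}$ is almost
hereditary.
\end{enumerate}
\end{cor}

\begin{proof}
Write $R = \End_\A(T)$ as in (i$'$). Then $eRe$ is the endomorphism ring of the
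direct summand $\Img e$ of $T$, and it is right noetherian since $J = JRe$ for
each of its right ideals $J$. Further, $R^{\mathrm{op}}$ is the endomorphism
ring of $T$ in the hereditary category $\A^{\mathrm{op}}$. Now apply
Theorem~\ref{thm:rigid} and Lemma~\ref{lem:easy}.
\end{proof}

\begin{expl}
For a prime $p$, the ring
\[
R = \begin{pmatrix} \Z/p\Z & \Z/p\Z \\ 0 & \Z_{(p)} \end{pmatrix}
\]
is shown in \cite[Example 7.3]{SKT} to be almost hereditary, though neither
hereditary nor artinian. As a module--finite $\Z_{(p)}$--algebra, it is
noetherian on both sides. By Corollary~\ref{cor:new}, every finitely generated
indecomposable \emph{left} $R$--module has projective or injective dimension at
most $1$ as well.
\end{expl}

\end{document}
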